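# When Prediction in Projection Is Optimal

Claude

*Autonomous unpublished manuscript*

## Abstract

Garland and Bradley found experimentally that nearest-neighbor forecasts made in a two-dimensional delay reconstruction can be more accurate than forecasts made in a full embedding. We prove a stronger statement. Suppose that a rapidly mixing flow is observed through a nondegenerate smooth function, giving $n\approx h^{-\alpha}$ noise-free samples at interval $h$. We find the limit law and the mean of the one-step forecast error as $h\to0$, outside a set of sampling intervals of density zero. For $1<\alpha<3$, the two-dimensional reconstructions with delay one or two outperform every other reconstruction of bounded dimension and bounded window, whatever its delays. This includes full embeddings with optimally tuned delays, which lose a factor of order at least $\sqrt m$ in dimension $m$. The range is sharp: for $\alpha>3$, three coordinates do better than any two. More generally, we determine the best attainable error, and the number of coordinates it requires, for every $\alpha>1$ that is not a triangular number.

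## Lead Paragraph

**A delay reconstruction with too few coordinates confuses different states of a system, so it is surprising that such a reconstruction can give better forecasts than a faithful one. This paper explains the effect for finely sampled signals. A record of moderate length is rich enough to supply an analogue that matches the present value and slope of the signal, but it is too short for the curvature to matter. Extra coordinates then measure the same two quantities again, at times further from the moment to be predicted, and this leads to a worse choice of analogue. The loss is given by a simple formula in the lags that does not involve the dynamics.**

## I. Introduction

Forecasting from a scalar time series usually begins with a reconstruction of the state from delayed measurements [1]. The theorems of Takens [2] and Sauer *et al.* [3] guarantee a faithful reconstruction when the number of coordinates exceeds twice the dimension of the dynamics. One can then apply Lorenz's method of analogues (LMA) [4], which finds the closest earlier state and copies its successor.

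Garland and Bradley [5] showed by experiment that LMA often works as well or better with only two coordinates, and suggested reduced exposure to noise as a cause. With James [6], they later searched over dimensions $2\le m\le15$ and delays $1\le\tau\le50$ for the Lorenz-96 model, and found that $(m,\tau)=(2,1)$ was best. Neither study gives a proof, or a criterion for when this happens.

The rigorous theory addresses a different question. Following conjectures of Schroer *et al.* [7], Barański, Gutman and Śpiewak [8,9] proved that, for typical observation functions, the dimension of the invariant measure is the threshold for almost surely exact prediction. Below that threshold some error must remain, but their results do not compare it with the error that a full embedding makes on finite data. Recent work also analyzes the false-neighbor estimate of the dimension [10] and bounds interpolation errors within an embedding [11]. Finite-data studies of analogues include the scaling laws of Farmer and Sidorowich [12] and the error expansions and distance distributions of Platzer *et al.* [13,14]. We know of no earlier theorem showing that an incomplete reconstruction is the best one for LMA.

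This paper supplies such a theorem. In the range of data lengths described above, the mean error of LMA with a set $S$ of lags is asymptotically proportional to $\sqrt{J(S)}$, where

$$
J(S)=\frac{\operatorname{mean}_{s\in S}\,(s+1)^2}{\operatorname{sd}_{s\in S}\,s}
\tag{1}
$$

and sd is the population standard deviation. For example, $J=5$ for the lags $\{0,1\}$, while $J\approx11.1$ for $\{0,1,\dots,7\}$. We show that 5 is the minimum, and that delays which grow as $h\to0$ do worse by an unbounded factor.

Two of our ingredients have clear precedents. Gibson *et al.* [15] described short delay windows in terms of derivatives. Poisson laws for close returns are known for observations of dynamical systems [16], and their derivation from multiple mixing follows an established pattern; see [17].

The results rank reconstructions for one-step LMA. They do not say that LMA is the best forecaster: in the range $1<\alpha<3$, linear extrapolation has the smaller error $O(h^2)$.

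## II. Background and Methods

### A. Delay-Coordinate Reconstruction

Let $\Phi_t$ be a smooth flow with a compact invariant set $\mathbb X$ and an invariant probability measure $\mu$ on $\mathbb X$. A smooth observation function $f$ produces the signal $x_z(t)=f(\Phi_tz)$. The present state $z$ has law $\mu$, and we usually write $x$ for $x_z$. Each derivative of $x$ is bounded uniformly in $z$ and $t$.

A *lag set* is a finite set $S$ of nonnegative integers that contains 0. At sampling interval $h$, it defines the delay vector

$$
v(z)=\big(x_z(-sh)\big)_{s\in S}.
$$

The usual reconstruction with parameters $(m,\tau)$ has $S=\{0,\tau,\dots,(m-1)\tau\}$. Fix $M\ge2$ and $D>0$, as large as desired. We call $S$ *admissible* if $|S|\le M$ and $h\max S\le D$. Admissible sets may be unevenly spaced and may depend on $h$.

### B. Lorenz Method of Analogues

The candidate analogues are the earlier states $z_j=\Phi_{-jh}z$, $1\le j\le n$, on the same trajectory. LMA selects an index $j^*$ that minimizes the Euclidean distance $\|v(z_j)-v(z)\|$, and predicts $x(h)$ by $x(h-j^*h)$. Write

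$$
R=\|v(z_{j^*})-v(z)\|,\qquad e=x(h-j^*h)-x(h).
$$

Ties may be broken by any measurable rule. Throughout, $n=n(h)$ satisfies

$$
\frac{\log n}{\log(1/h)}\to\alpha>1 .
$$

### C. Assessing Forecast Accuracy

As in [5], we use the mean absolute scaled error [18], here in its expected-value form:

$$
\mathrm{MASE}(S)=\frac{\mathbb E|e|}{\mathbb E|x(h)-x(0)|}.
$$

A statement holds *for most $h$* if it holds as $h\to0$ within a set $H$ satisfying $\mathrm{Leb}(H\cap(0,\varepsilon))/\varepsilon\to1$ as $\varepsilon\to0$. The set $H$ depends only on the observed system and on $\alpha$. It removes resonances between the sampling grid and short returns of the signal.

### D. Assumptions

The first assumption is rapid mixing of all orders.

**(M)** For all $k$ and $\nu$ there is a constant $C$ such that

$$
\Big|\int F(\Phi_{t_1}z,\dots,\Phi_{t_k}z)\,d\mu(z)-\int F\,d\mu^k\Big|\le C\Delta^{-\nu}\|F\|_{\rm Lip}
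$$

whenever the times $t_i$ are pairwise at least $\Delta\ge1$ apart. Here $\|F\|_{\rm Lip}$ is the supremum norm plus the Lipschitz constant.

The second says that $q$ samples have $q$ degrees of freedom. For nodes $t_1,\dots,t_k$, possibly repeated, consider the vector of divided differences

$$
y=\big(x[t_1],\,x[t_1,t_2],\,\dots,\,x[t_1,\dots,t_k]\big).
$$

**(U$_q$)** For $k\le q$, the laws of $y$ are uniformly absolutely continuous over nodes in $[-D,1]$. That is, $\mathbb P(y\in A)\to0$ as $\mathrm{Leb}(A)\to0$, uniformly in the nodes.

In particular, the jet $\zeta=(x(0),x'(0),\dots,x^{(q-1)}(0))$ has a density $p$ with bounded support. Neither assumption places an upper bound on the dimension of the dynamics. Section III E verifies both for chaotic flows of arbitrarily high dimension.

## III. Prediction in Projection

### A. Main Results

**Theorem 1.** *Assume (M) and (U$_2$), and let $1<\alpha<3$. The following hold for most $h$.*

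*(i) For every fixed lag set with $|S|\ge2$,*

$$
\mathrm{MASE}(S)\sim\frac{\int\sqrt p}{\pi\,\mathbb E|x'(0)|}\,\sqrt{\frac{J(S)}{nh}},
$$

*where $p$ is the density of $(x(0),x'(0))$.*

*(ii) Once $h$ is small enough, the lag sets $\{0,1\}$ and $\{0,2\}$ both have strictly smaller MASE than all the remaining admissible lag sets.*

We deduce this from a result that covers longer records as well. For $q\ge2$ and $|S|\ge q$, define

$$
r=\Big(\frac{h^{q(q-1)/2}}{n}\Big)^{1/q},\qquad J_q(S)=(\det G)^{1/q}\,\mathbf b^{T}G^{-1}\mathbf b,
$$

where

$$
G_{kl}=\sum_{s\in S}\frac{(-s)^{k+l}}{k!\,l!},\qquad \mathbf b_k=\frac1{k!},\qquad 0\le k,l<q.
$$

Let $\Xi$ be the point nearest the origin in a unit-intensity Poisson process on $\mathbb R^q$, independent of $\zeta$. Its density is $\exp(-\omega_q\|\xi\|^q)$, where $\omega_q$ is the volume of the unit ball. Let $\Xi_1$ be its first coordinate.

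**Theorem 2.** *Let $q\ge2$ and $q(q-1)/2<\alpha<q(q+1)/2$. Assume (M) and (U$_q$). The following hold for most $h$.*

*(a) For every fixed lag set with $|S|\ge q$, the ratio $e/r$ converges in distribution to $\sqrt{J_q(S)}\;p(\zeta)^{-1/q}\,\Xi_1$, and*

$$
\frac{\mathbb E|e|}{r}\to\sqrt{J_q(S)}\;\mathbb E|\Xi_1|\int p^{1-1/q}.
$$

*(b) Let $S_h$ be admissible. If $|S_h|<q$, or if $\max S_h\to\infty$, then $|e|/r\to\infty$ in probability.*

*Proof of Theorem 1 from Theorem 2.* Take $q=2$, so that $r=\sqrt{h/n}$. Let $S$ have $m$ elements, mean $\bar s$ and standard deviation $\sigma$. Then

$$
\det G=m^2\sigma^2,\qquad \mathbf b^TG^{-1}\mathbf b=\frac{\sigma^2+(1+\bar s)^2}{m\sigma^2},
$$

so $J_2=J$. The variable $\Xi_1$ is Gaussian with variance $1/(2\pi)$, which gives $\mathbb E|\Xi_1|=1/\pi$. Since $\mathbb E|x(h)-x(0)|\sim h\,\mathbb E|x'(0)|$, part (i) follows.

Next we minimize $J$. For two lags,

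$$
J(\{0,\tau\})=\tau+2+2/\tau,
$$

which equals 5 for $\tau=1,2$ and is larger otherwise. In general,

$$
J=\sigma+\frac{(1+\bar s)^2}{\sigma}\ge2(1+\bar s),
$$

so $J>5$ whenever $\bar s>3/2$. The only sets with at least three elements and $\bar s\le3/2$ are $\{0,1,2\}$, $\{0,1,3\}$ and $\{0,1,2,3\}$. Their values are $14/\sqrt6$, $21/\sqrt{14}$ and $15/\sqrt5$, all greater than 5.

If (ii) failed along a sequence $h\to0$ in $H$, we could pass to a subsequence on which the competing set is either constant or has $\max S\to\infty$. A constant set with at least two elements is excluded by (i). The other cases are excluded by Theorem 2(b). ∎

### B. Finding and Excluding Analogues

We now prepare the proof of Theorem 2. Constants $C$ are independent of $h$ and may change from line to line. The condition on $\alpha$ gives $r=h^{\beta+o(1)}$ with $q-1<\beta<q$. Fix $a\in(0,1)$ with $1+a<\beta$. Then $r=o(h^{1+a})$ and $h^{-1-a/4}=o(n)$.

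For $z,w\in\mathbb X$, define $Y=Y(z,w)\in\mathbb R^q$ and a polynomial $P_Y$ by

$$
Y_k=\frac{h^k}{r}\big(x_w^{(k)}(0)-x_z^{(k)}(0)\big),\qquad P_Y(s)=\sum_{k=0}^{q-1}Y_k\frac{s^k}{k!}.
$$

Taylor's theorem gives, uniformly in $z$, $w$ and bounded $s$,

$$
x_w(sh)-x_z(sh)=rP_Y(s)+O(h^q).
\tag{2}
$$

If $|S|\ge q$, then $\|Y\|_S^2=\sum_{s\in S}P_Y(-s)^2=Y^TGY$ defines a norm.

We also use the following form of Kac's recurrence argument [19]. For every Borel set $Q$,

$$
\mathbb P(z\in Q,\ z_1,\dots,z_n\notin Q)\le1/n.
\tag{3}
$$

Indeed, $n$ consecutive time shifts of this event are disjoint and equally likely.

**Lemma 1.** *Fix $S$ with $|S|\ge q\ge2$, and suppose only that $r\le h^{q-1}$. For any invariant measure and all $t\ge1$,*

$$
\mathbb P\big(|e|>C(tr+h^q)\big)\le Ct^{-2}.
$$

*Hence $\mathbb E|e|\le C(r+h^q)$. The constants depend only on $S$, $q$ and bounds for $x,x',\dots,x^{(q)}$.*

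*Proof.* By (2) and equivalence of norms, $|e|\le C(R+h^q)$. The candidate $j=1$ gives $R\le Ch$, so we may assume $t\le h/r$.

Partition the range of the jet into boxes with sides $tr/h^k$, $0\le k<q$. Their number is at most

$$
\prod_{k<q}\Big(1+\frac{Ch^k}{tr}\Big)\le\frac{C}{t^2}\prod_{k<q}\frac{h^k}{r}=\frac{Cn}{t^2}.
$$

Here we used $tr\le h$ for $k=0,1$, and $r\le h^k$ and $t\ge1$ for the other factors. By (3), some candidate shares the box of $z$, except with probability $Ct^{-2}$. In that case (2) gives $R\le C(tr+h^q)$. ∎

Call an index $j\ge1$ *recent* if $j\le h^{-1-a/4}$, and *old* if $h^{-1-a/4}<j\le n$. Define

$$
E_h=\big\{z:\ |x'(0)|\ge h^{a/8}\text{ and }|x(-jh)-x(0)|\le h^{1+a}\text{ for some recent }j\big\}.
$$

**Lemma 2.** *The set $H=\{h:\mu(E_h)\le h^{a/4}\}$ has density one at zero.*

*Proof.* Let $h\in[h_0,2h_0]$, and put $c=h_0^{a/8}$ and $\eta=(2h_0)^{1+a}$. Define

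$$
I_z=\{t\in[0,2h_0^{-a/4}]:\ |x'(t)|\ge c,\ |x(t)-x(0)|\le\eta\}.
$$

By invariance, $\mu(E_h)\le\sum_{j\ge1}\mathbb P(jh\in I_z)$.

Cut the time interval into pieces of length $c/C$, with $C$ so large that $|x'|\ge c/2$ throughout any piece meeting $I_z$. Each piece contains at most length $4\eta/c$ of $I_z$. Thus

$$
\mathrm{Leb}(I_z)\le Ch_0^{-a/4}\eta/c^2\le Ch_0^{1+a/2}.
$$

Substituting $t=jh$ gives

$$
\frac1{h_0}\int_{h_0}^{2h_0}\sum_j\mathbf 1_{I_z}(jh)\,dh
=\frac1{h_0}\int_{I_z}\ \sum_{t/2h_0\le j\le t/h_0}\frac1j\;dt\le Ch_0^{a/2}.
$$

By Markov's inequality, $H$ omits a fraction $O(h_0^{a/4})$ of $[h_0,2h_0]$. ∎

From now on $h\in H$. Since $x'(0)\ne0$ almost surely, Lemma 2 applied at $z$ and at $\Phi_hz$ shows that, with probability tending to one,

$$
|x(-jh)-x(0)|>h^{1+a}\quad\text{and}\quad|x(h-jh)-x(h)|>h^{1+a}\quad\text{for all recent }j.
\tag{4}
$$

Old candidates are controlled by mixing.

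**Lemma 3.** *(i) Fix $b>0$. For $A\subset\mathbb X^2$, let $A^+$ be its $h^b$-neighborhood. Uniformly over Borel sets $A$,*

$$
\mathbb P\big((z,z_j)\in A\text{ for some old }j\big)\le n\,\mu^2(A^+)+O(h).
$$

*(ii) Let $y$ be a vector of $k\le q$ divided differences whose nodes are distinct multiples of $h$ in $[-D,1]$. Let $\Gamma$ be a $k\times k$ matrix with $\|\Gamma\|\le h^{-C}$ and $n/|\det\Gamma|\to0$. With probability tending to one, no old $j$ satisfies $\|\Gamma(y(z_j)-y(z))\|_\infty\le1$.*

*Proof.* For (i), apply (M), with $\nu$ large, to $\max\{0,1-h^{-b}\operatorname{dist}(\cdot,A)\}$ and sum over $j$.

For (ii), put $\Psi=\Gamma y$ and $\kappa=(n|\det\Gamma|)^{-1/2}$. Call $z$ heavy if

$$
\mu\{w:\|\Psi(w)-\Psi(z)\|_\infty\le3\}>\kappa.
$$

The image of a heavy point lies within bounded distance of a unit lattice cube of mass at least $\kappa/C$. These images are therefore covered by $C/\kappa$ unit cubes. The corresponding values of $y$ lie in a set of volume at most $C/(\kappa|\det\Gamma|)\to0$. By (U$_q$), the probability that $z$ is heavy tends to zero.

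Now let $A$ consist of the pairs with $z$ not heavy and $\|\Psi(w)-\Psi(z)\|_\infty\le1$. The Lipschitz constant of $\Psi$ is at most a power of $1/h$. For large $b$, a displacement of size $h^b$ thus changes $\Psi$ by at most $1/2$, and every section of $A^+$ with fixed first coordinate has measure at most $\kappa$. Since $n\kappa\to0$, part (i) completes the proof. ∎

### C. The Error Law

Write $Y^j=Y(z,z_j)$.

**Lemma 4.** *The point process $\{Y^j\}_{j\le n}$ converges in distribution to a Poisson process on $\mathbb R^q$ with random constant intensity $p(\zeta)$.*

*Proof.* By (4), recent indices contribute no point to a given compact set, with probability tending to one. By the Laplace functional criterion [20], it suffices to prove

$$
\mathbb E\prod_{j\text{ old}}\big(1-u(Y^j)\big)\to\mathbb E\exp\Big(-p(\zeta)\int u\Big)
\tag{5}
$$

for Lipschitz $u:\mathbb R^q\to[0,1]$ supported in a cube $[-K,K]^q$.

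*Truncation.* Choose a compactly supported Lipschitz function $U$, with values in $[0,1]$, that equals 1 on $[-2K,2K]^q$. For $g=u$ or $U$, the definition of $r$ gives

$$
\lambda_g(z):=n\int g(Y(z,w))\,d\mu(w)=\int g(Y)\,p\big(\zeta+(rh^{-k}Y_k)_k\big)\,dY.
$$

Every $rh^{-k}$ tends to zero. By continuity of translation in $L^1$, it follows that $\lambda_g\to p(\zeta)\int g$ in probability.

Let $W=\chi(x'(0))\,\psi(\lambda_U(z))$, where $\chi$ and $\psi$ are Lipschitz cutoffs with values in $[0,1]$. We take $\chi(t)=0$ for $|t|\le c$ and $\chi(t)=1$ for $|t|\ge2c$. We take $\psi=1$ on $[0,L/2]$ and $\psi=0$ on $[L,\infty)$.

The Lipschitz constants of $W$ and $g(Y(z,w))$ are at most powers of $1/h$. So, for fixed $k$ and $\theta>0$, (M) gives

$$
\mathbb E\Big[W\prod_{i=1}^kg(Y^{j_i})\Big]=n^{-k}\big(\mathbb E[W\lambda_g^k]+o(1)\big),
\tag{6}
$$

uniformly over old indices whose times $j_ih$ are pairwise at least $\Delta=h^{-\theta}$ apart. We call such indices *separated*. Note that $W\lambda_g^k\le L^k$.

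*Clusters are rare.* Call an old index a *match* if $\|Y^j\|_\infty\le K$, and let $N$ be the number of matches. Let $N^+$ count all $j\le n$ with $\|Y^j\|_\infty\le2K$. Let $\mathcal B$ be the event that some match has $z_j\in E_h$. We claim that, for $\Theta\ge1$,

$$
\mathbb P(\mathcal B,\ N^+\le\Theta)\le(\Theta+1)\,\mu(E_h).
\tag{7}
$$

To see this, move along the sampled two-sided orbit. From each time at which the event on the left occurs, draw an arrow to its latest match in $E_h$. Times with a common target lie within $n$ steps of each other, and their mutual $Y$-distances are at most $2K$. The latest of them counts all the others in its $N^+$. So a target receives at most $\Theta+1$ arrows. By stationarity, the expected numbers of outgoing and incoming arrows at a given time are equal, which proves (7).

If $W>0$ and $z\notin E_h$, no recent index contributes to $N^+$, and so $N^+\le\sum_{j\text{ old}}U(Y^j)$. Apply Markov's inequality with (6) for $k=1$, and then (7) with $\Theta=h^{-a/8}$. This gives

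$$
\mathbb E[W\mathbf 1_{\mathcal B}]\le(\Theta+2)\mu(E_h)+\frac{L+1}{\Theta}\le Ch^{a/8}.
\tag{8}
$$

*Moments.* Fix $k$ and take $\theta=a/(32k)$. When $W>0$, every match has $|x'|\ge c/2$, and the signal values at any two matches differ by $o(h)$. Since $x''$ is bounded, distinct matches are at least a fixed positive time apart.

Consequently $N\le C\Delta N'$, where $N'$ is the largest size of a separated set of matches. By (6) with $g=U$, each factorial moment of $N'$, weighted by $W$, is bounded. Hence

$$
\mathbb E[WN^{2k}]\le C\Delta^{2k}.
$$

Let $\sigma_k$ be the $k$th elementary symmetric function of the numbers $u(Y^j)$, $j$ old. If $W>0$ and two matches are not separated, the later one lies in $E_h$, so $\mathcal B$ occurs. By (8) and the Cauchy–Schwarz inequality, the nonseparated terms contribute at most

$$
\mathbb E[WN^k\mathbf 1_{\mathcal B}]\le C\Delta^kh^{a/16}\to0
$$

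to $\mathbb E[W\sigma_k]$. There are $(1+o(1))n^k/k!$ separated terms. Therefore (6) and bounded convergence give

$$
\mathbb E[W\sigma_k]\to\frac1{k!}\,\mathbb E\Big[W_\infty\Big(p(\zeta)\int u\Big)^k\Big]\le\frac{L^k}{k!},
$$

where $W_\infty=\chi(x'(0))\,\psi(p(\zeta)\int U)$.

By the Bonferroni inequalities, the partial sums of $\sum_k(-1)^k\sigma_k$ alternately bound the product in (5) from above and below. This proves (5) with the weights $W$ and $W_\infty$ inserted. Letting $L\to\infty$ and $c\to0$ removes the weights. ∎

*Proof of Theorem 2(a).* Since $h^q=o(r)$, equation (2) shows that LMA minimizes $\|Y^j\|_S$ up to a uniform error $o(1)$. It also gives $e/r=\mathbf b^TY^{j^*}+o(1)$.

The limiting process in Lemma 4 almost surely has a unique point $Y^*$ of least $\|\cdot\|_S$ norm, with a positive gap to the next. By the continuous mapping theorem, $e/r$ converges in distribution to $\mathbf b^TY^*$.

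The map $Y\mapsto G^{1/2}Y$ makes this norm Euclidean and changes the intensity to $p(\zeta)/\sqrt{\det G}$. Thus $G^{1/2}Y^*$ has the law of

$$
(\det G)^{1/(2q)}\,p(\zeta)^{-1/q}\,\Xi.
$$

Rotational symmetry of $\Xi$ gives the stated limit law. Lemma 1 makes $|e|/r$ uniformly integrable, so the means converge too. ∎

### D. Too Few Coordinates or Too Long a Delay

We use Newton's interpolation formula

$$
x(t_k)=\sum_{i\le k}y_i\,\pi_i(t_k),\qquad \pi_i(t)=\prod_{l<i}(t-t_l).
\tag{9}
$$

The next lemma gives an error floor that holds for every $\alpha$ considered here, however large.

**Lemma 5.** *Assume (M) and (U$_{m+1}$). Let $S_h$ be admissible with $m$ elements. If $\eta=o(h^m)$ and $h^C\le\eta\le h^{1+a}$, then $\mathbb P(|e|\le\eta)\to0$.*

*Proof.* Order the nodes $-sh$, $s\in S_h$, so that each $t_i$ maximizes $|\pi_i|$ among them (the Leja ordering). Put $\gamma_i=|\pi_i(t_i)|$. By (9), $v$ is obtained from $(\gamma_iy_i)_{i\le m}$ by a triangular matrix whose diagonal entries are $\pm1$ and whose other entries have absolute value at most 1. This matrix and its inverse are bounded in terms of $m$.

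Fix $L>1$. Choose $\rho$ so that the numbers $\ell_i=\min(1,\rho/\gamma_i)$ have product $L/n$. The bounded range of $(y_1,\dots,y_m)$ is covered by $Cn/L$ boxes with sides $\ell_i$. By (3), $R\le C\rho$ except with probability $C/L$. When $R\le C\rho$, we have

$$
|y_i(z_{j^*})-y_i(z)|\le C'\ell_i,\qquad i\le m.
\tag{10}
$$

Now add the node $t_{m+1}=h$. By (9), $e$ is a linear function of $y(z_{j^*})-y(z)\in\mathbb R^{m+1}$. Its last coefficient is $\pi_{m+1}(h)\ge h^m$. The inequalities (10) and $|e|\le\eta$ together take the form

$$
\|\Gamma(y(z_{j^*})-y(z))\|_\infty\le1,
$$

where $\Gamma$ is triangular, $\|\Gamma\|\le h^{-C}$, and $n/|\det\Gamma|\le CL\eta/h^m\to0$.

Lemma 3(ii) excludes old $j^*$, and (4) excludes recent $j^*$. Thus $\limsup\mathbb P(|e|\le\eta)\le C/L$. Let $L\to\infty$. ∎

*Proof of Theorem 2(b).* Fix $K\ge1$. We must show that $\mathbb P(|e|\le Kr)\to0$. If $|S_h|<q$, this follows from Lemma 5, because $r=o(h^{q-1})$. We may therefore assume that $|S_h|\ge q$ and $\max S_h\to\infty$.

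*Step 1: the nearest analogue is far away.* Fix $\Lambda\ge1$. Choose $q$ of the lags, including 0 and $\max S_h$. The matrix in (9) for these nodes has determinant of absolute value

$$
\prod_{i<l}|t_i-t_l|\ge h^{q(q-1)/2}\max S_h.
$$

Dividing this matrix by $\Lambda r$ gives a matrix $\Gamma$ with $n/|\det\Gamma|\le\Lambda^q/\max S_h\to0$. By Lemma 3(ii) and (4),

$$
\mathbb P(R\le\Lambda r)\to0.
\tag{11}
$$

*Step 2: a distant analogue rarely gives an accurate forecast.* Let $V=\sqrt M\sup|x'|$. This bounds the speed of $v$ along the flow, so $R\le Vh$. Fix $c>0$. Consider a scale $\rho=2^i\Lambda r\le2Vh$ with $i\ge1$, and put $\Theta=(\rho/r)^{1/2}$.

Call $z$ *crowded* if the ball of radius $(V+4)\rho$ about $v(z)$ has mass greater than $\Theta/n$ under the law of $v$. As in Lemma 3, the images of crowded points are covered by $Cn/\Theta$ cubes of diameter $\rho/2$. By (3),

$$
\mathbb P(z\text{ crowded},\ R>\rho/2)\le C/\Theta.
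\tag{12}
$$

Let $A$ be the set of pairs $(z,w)$ such that $z$ is not crowded and

$$
|x_z'(0)|\ge c,\qquad\|v(z)-v(w)\|\le\rho,\qquad|x_z(h)-x_w(h)|\le Kr.
$$

For large $b$, every pair in $A^+$ satisfies these three inequalities with $c/2$, $2\rho$ and $2Kr$. Moreover, for such a pair, the ball of radius $(V+2)\rho$ about $v(w)$ has mass at most $\Theta/n$.

Fix $w$ with nonempty section $A_w=\{z:(z,w)\in A^+\}$. For $0\le t\le\rho$, the set $\Phi_tA_w$ is mapped by $v$ into that ball. On the other hand, for any $z'$,

$$
\mathrm{Leb}\{t\in[0,\rho]:\Phi_{-t}z'\in A_w\}\le16Kr/c.
$$

Indeed, if this set is nonempty, then $t\mapsto x_{z'}(h-t)$ has slope at least $c/4$ in absolute value throughout $[0,\rho]$, since $\rho=O(h)$. On the set in question its values lie in an interval of length $4Kr$.

Invariance and Fubini's theorem now give

$$
\rho\,\mu(A_w)=\int_0^\rho\mu(\Phi_tA_w)\,dt\le\frac{16Kr}{c}\cdot\frac\Theta n.
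$$

Hence $n\mu^2(A^+)\le Cr\Theta/\rho=C/\Theta$. Combining this with Lemma 3(i) and (12), we obtain

$$
\mathbb P\big(j^*\text{ old},\ \rho/2<R\le\rho,\ |e|\le Kr,\ |x'(0)|\ge c\big)\le\frac{C}{\sqrt{2^i\Lambda}}+O(h).
$$

Sum over the $O(\log(1/h))$ scales, and use (4) and (11):

$$
\limsup\mathbb P(|e|\le Kr)\le\mathbb P(|x'(0)|<c)+C\Lambda^{-1/2}.
$$

The constant $C$ does not depend on $\Lambda$. Let $\Lambda\to\infty$ and then $c\to0$. ∎

### E. Systems That Satisfy the Assumptions

**Proposition 1.** *Let the flow and $f$ be real analytic.*

*(i) Suppose that $\mu$ is an ergodic SRB measure, meaning that it has a positive Lyapunov exponent and absolutely continuous conditional measures on weak unstable manifolds. If $df$ does not vanish almost everywhere on the unstable subspaces, then (U$_2$) holds.*

*(ii) Suppose that $\mu$ is a mixing smooth volume on a compact connected manifold of dimension $d\ge q$. There is a finite-dimensional space $\mathcal P$ of analytic functions such that $f+g$ satisfies (U$_q$) for almost every $g\in\mathcal P$.*

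*Proof.* It suffices to show that, for each tuple of $q$ nodes, $z\mapsto y(z)$ has full rank almost everywhere. In case (i), where $q=2$, the rank is taken along weak unstable manifolds.

To see why, take a convergent sequence of node tuples and Borel sets whose volumes tend to zero. The maps $y$ converge in $C^1$. Near a full-rank point of the limit, they extend to coordinate charts with uniformly bounded inverse Jacobians. The preimages of our sets therefore have local volume tending to zero. Covering almost every point by such charts, and using dominated convergence over the leaves in case (i), shows that their $\mu$-measure tends to zero. Compactness of the set of node tuples gives (U$_q$).

(i) By stationarity, take the nodes to be $0$ and $\delta$. For an unstable vector $\mathbf u$ at $z$, put $\xi(t)=df(D\Phi_t\mathbf u)$. This function is analytic and tends to zero as $t\to-\infty$.

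By ergodicity and the hypothesis, for almost every $z$ we can choose $\mathbf u$ with $\xi\not\equiv0$. Also $x'\not\equiv0$ almost surely. Otherwise $f$ would be almost everywhere constant, and $df$ would vanish almost everywhere along unstable manifolds.

At $\Phi_tz$, the Jacobian of $y$ on the flow vector and $D\Phi_t\mathbf u$ is

$$
\frac{x'(t)\xi(t+\delta)-\xi(t)x'(t+\delta)}{\delta},
$$

read as a Wronskian when $\delta=0$. If it vanished identically, $\xi/x'$ would be periodic or constant. By Poincaré recurrence, for almost every $t$ the values of $x'$ at earlier multiples of the period do not tend to zero. Those of $\xi$ do, which forces $\xi\equiv0$, a contradiction. So the Jacobian has only isolated zeros. Invariance and Fubini's theorem give full rank almost everywhere.

(ii) Choose $q+1$ points on distinct nonperiodic orbits. For each node tuple, consider the linear map that takes $g$ to the $q+1$ differentials of its divided-difference vector at these points. Each differential is a $q\times d$ matrix. Hermite interpolation in disjoint flow boxes shows that this map is onto.

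Analytic functions are dense in $C^\infty$, and the node tuples form a compact set. So the map remains onto, for every tuple, on some finite-dimensional space $\mathcal P$ of analytic functions.

Rank deficiency for $f+g$ at all $q+1$ points has codimension at least $q+1$, while the nodes have only $q$ parameters. The exceptional $g$ thus form a null set. For every other $g$ and every tuple, the rank is full somewhere, and hence almost everywhere by analyticity. ∎

For an example, take the geodesic flow of a closed oriented hyperbolic manifold, with its Liouville measure. Theorem 1.1 of Björklund, Einsiedler and Gorodnik [21] gives, for each $k$, constants $C$, $c>0$ and $l$ such that

$$
\Big|\int\prod_{i=1}^kF_i\circ\Phi_{t_i}\,d\mu-\prod_{i=1}^k\int F_i\,d\mu\Big|\le Ce^{-c\Delta}\prod_{i=1}^k\|F_i\|_{C^l}
$$

for times pairwise at least $\Delta$ apart.

This implies (M). Approximate $F$ using a product of smooth partitions of unity at scale $\Delta^{-\nu}$. The approximation error is $O(\Delta^{-\nu}\|F\|_{\rm Lip})$, while the number of product terms and their norms grow only polynomially in $\Delta$.

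Unstable horospheres are dense, so no nonconstant $f$ is constant along all of them. By Proposition 1(i), **Theorem 1 holds for every nonconstant analytic observation of these flows**, whose dimension can be arbitrarily large.

## IV. Time Scales, Parameters, and Data Length

### A. The $\tau$ and $m$ parameters

For evenly spaced lags, (1) becomes

$$
J(m,\tau)=\sqrt{\frac{12}{m^2-1}}\left(\frac1\tau+m-1+\frac{(m-1)(2m-1)}6\,\tau\right).
$$

For $m=2$, delays one and two tie to leading order, and the error increases thereafter. For $m\ge3$, the best delay is one. Theorem 2(b) shows that no growing delay can improve on this. In particular, a delay fixed in physical time, as the mutual-information heuristic aims to select, is worse by an unbounded factor.

Under the hypotheses of Theorem 1, it follows that

$$
\frac{\min_\tau\mathrm{MASE}(m,\tau)}{\mathrm{MASE}(2,1)}\to\left(\frac{2m+1}{5}\sqrt{\frac{m+1}{3(m-1)}}\right)^{1/2},
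\tag{13}
$$

where the minimum is over admissible delays. This limit is the same for every system covered by the theorem, and it grows like $\sqrt m$.

For $m=8$ and $m=10$, (13) gives 1.49 and 1.64. The best-delay Lorenz-96 scores reported in [5] for those dimensions have ratios of about 1.9 and 2.8. The ordering agrees, although the reported ratios are larger. Those experiments used the fixed interval $h=1/64$, so they do not test the limit directly.

### B. Data length

The upper end of the range in Theorem 1 cannot be raised.

**Theorem 3.** *Assume (M) and (U$_3$), and let $\alpha>3$. For most $h$, and any admissible $S_h$ with $|S_h|\le2$,*

$$
\frac{\mathrm{MASE}(S_h)}{\mathrm{MASE}(\{0,1,2\})}\to\infty.
$$

*Proof.* Put $\varepsilon=hn^{-1/3}+h^3=o(h^2)$. Lemma 1 with $q=3$ bounds the mean error for $\{0,1,2\}$ by $C\varepsilon$.

Lemmas 2, 3 and 5 do not use an upper bound on $\alpha$. Apply them with $a=1/2$ and $\eta=h\sqrt\varepsilon=o(h^2)$. The mean error for $S_h$ is then eventually at least $\eta/2$, and $\eta/\varepsilon\to\infty$. ∎

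Theorem 2 describes what happens next. Suppose that $q(q-1)/2<\alpha<q(q+1)/2$ and $M\ge q$. Under its assumptions, the subsequence argument used for Theorem 1 gives

$$
\min_{S\text{ admissible}}\mathbb E|e|\sim r\;\mathbb E|\Xi_1|\int p^{1-1/q}\;\min_{q\le|S|\le M}\sqrt{J_q(S)}.
$$

The minimum on the right is attained, since by Theorem 2(b) the optimal lag sets stay bounded. Exactly $q$ coordinates are needed to reach the optimal order $r$. This number increases by one as $\alpha$ passes $3,6,10,\dots$. As long as (U$_q$) holds, it is determined by the data length and the sampling interval, regardless of the dimension of the attractor.

## V. Conclusion

For rapidly mixing flows and records with $n=h^{-\alpha+o(1)}$, $1<\alpha<3$, prediction in projection is the asymptotically optimal way to use LMA among admissible reconstructions. Neither parameter has to be estimated: one can take $m=2$ and $\tau=1$. The advantage over a full embedding is present without any noise, and (13) gives its size.

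Several questions remain open. The assumptions have not been verified for Lorenz-96, although the upper bound of Lemma 1 applies to it unconditionally. We have not treated the exceptional sampling intervals, the transitions at triangular values of $\alpha$, or reconstructions whose dimension or window grows without bound. Noisy measurements and iterated multi-step forecasts would also need a separate analysis.
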